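\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OW}{\OO^{\mathrm w}}
\newcommand{\OF}{\OW_{X|X\setminus Z}}
\newcommand{\wtens}{\overset{\mathrm w}{\otimes}}
\newcommand{\db}{\bar\partial}
\newcommand{\pin}{\Subset_Z}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\newtheorem{es}[teo]{Example}
\newtheorem{oss}[teo]{Remark}

\title{\sc Multi-specialization along arbitrary families and the Borel--Ritt theorem}
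\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the Borel--Ritt sequence for multi-asymptotic expansions is exact, with no assumption on the smoothness or the mutual position of the subspaces along which one specializes. It is exact at a point of the zero section if and only if the point lies outside the multi-normal cone to the union of the subspaces. On a pseudoconvex sector of any size, the only obstruction is a punctured holomorphic disc centered on this union. On multi-cones the result holds without shrinking.
\end{abstract}

\tableofcontents

\section*{Introduction}

Every formal power series in one variable is the asymptotic expansion of a holomorphic function on a given sector, whereas on a punctured disc only convergent series occur. The first fact is the theorem of Borel and Ritt. Its analogue for poly-sectors along a normal crossing divisor is due to H.~Majima \cite{Ma84}.

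N.~Honda and L.~Prelli \cite{HP13} made Majima's theory part of a larger one. To a family $\chi=(Z_1,\dots,Z_\ell)$ of submanifolds of a complex manifold $X$ they attach a multi-normal deformation, with zero section $S$, and a multi-specialization functor. Put $Z=Z_1\cup\dots\cup Z_\ell$. From Whitney holomorphic functions the functor produces the sheaf $\A_\chi$ of multi-asymptotically developable functions, its subsheaf $\A^{<0}_\chi$ of functions flat along $Z$, and the sheaf $\A^{CF}_\chi$ of consistent families of coefficients. Let $S^\circ\subset S$ be the set where none of the $\ell$ fiber components vanishes. They prove in \cite[\S8]{HP13} that the flat specialization has no higher cohomology on $S^\circ$, so that the \emph{Borel--Ritt sequence}
\begin{equation}\tag{BR}\label{BR}
0\to\A^{<0}_\chi\to\A_\chi\to\A^{CF}_\chi\to0
\end{equation}
is exact there.

This theorem needs the conditions H1--H3 of \cite{HP13}, under which any two members of $\chi$ are transversal or nested. The later paper \cite{HP15} obtains a Borel--Ritt sequence for simultaneously linearizable families and for weighted actions. There too the $Z_j$ are coordinate subspaces of a single chart, which excludes three concurrent lines in a plane, two tangent curves, and all singular subspaces. One may also ask for the exact set of points at which \eqref{BR} holds, and for a version on sets of fixed size.

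We answer these questions. Let $\chi$ be \emph{any} finite ordered family of nowhere dense closed complex subspaces. The recursive construction of \cite{HP13} still makes sense, with normal cones in place of normal bundles. We show that the flat specialization has no cohomology in degrees $\ge2$ at any point of $S$, and that
\[
\text{\eqref{BR} is exact at }\xi\in S\quad\Longleftrightarrow\quad\xi\notin C_\chi(Z),
\]
where $C_\chi(Z)$ is the multi-normal cone to $Z$. The same condition characterizes the vanishing in degree one (Theorem \ref{th:germ}). Even under H1--H3, the set $S\setminus C_\chi(Z)$ is larger than $S^\circ$ as soon as two members of $\chi$ are nested.

This is a special case of a global criterion. A \emph{sector} will be a directed family of open sets, such as the one defined by the neighborhoods of a compact subset of $S$. For a pseudoconvex sector, the Borel--Ritt theorem holds if and only if one of these open sets contains \emph{no punctured holomorphic disc centered on $Z$} (Theorem \ref{th:sector}). So the obstruction known in one variable is the only one. For open multi-cones of any opening and radius the criterion holds without shrinking (Theorem \ref{th:open}).

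Two examples mark the limits of these results. Pseudoconvexity cannot be omitted from the global criterion (Example \ref{ex:nonpsc}). Also, the two non-flat complexes, which \cite{HP13} shows to be concentrated in degree zero on $S^\circ$, can have higher cohomology for a pair of smooth hypersurfaces (Example \ref{ex:H1}).

The proof in \cite{HP13} reduces to one variable by a monomial change of coordinates, which is not available here. We use H\"ormander's $L^2$ estimates instead. The main step is to turn the absence of punctured discs into plurisubharmonic weights with more than logarithmic singularities along $Z$.

Here is the plan of the paper. Section \ref{s1} constructs the deformation, and Section \ref{s2} studies multi-cones and sectors. Section \ref{s3} gives the fiber formula for the multi-specialization. The weights are built in Section \ref{s4} and used in Section \ref{s5} to solve $\db$ with flat data. Section \ref{s6} contains the main theorems and the examples.

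We close with some references. We use the language of \cite{KS90} for sheaves, of \cite{KS01,Pr08} for subanalytic sheaves, and of \cite{KS96} for the Whitney functor. For the Borel--Ritt theorem on poly-sectors see also \cite{GS99}. Hypersurfaces without normal crossings have been studied by other methods: see \cite{Sa13,Mo14} for functions of rapid decay on real blow-ups, and \cite{MS19} for expansions with respect to an analytic germ. Our use of the real blow-up of a resolution follows \cite{Sa13,Mo14}.

\section{Multi-normal deformation}\label{s1}

Let $X$ be a complex manifold of dimension $n$. Let $\chi=(Z_1,\dots,Z_\ell)$ be an ordered family of nowhere dense closed complex subspaces, with ideals $\mathcal I_1,\dots,\mathcal I_\ell$. They may be singular, non-reduced or equal to each other. Define graded subalgebras of $\OO_X[t_1^{\pm1},\dots,t_\ell^{\pm1}]$ by
\[
\mathcal R_0=\OO_X,\qquad
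\mathcal J_j=\mathcal R_{j-1}\cap\mathcal I_j[t_1^{\pm1},\dots,t_{j-1}^{\pm1}],\qquad
\mathcal R_j=\mathcal R_{j-1}[t_j,\,t_j^{-1}\mathcal J_j].
\]
The ideal $\mathcal J_j$ defines the closure of the part of the inverse image of $Z_j$ where $t_1\cdots t_{j-1}\ne0$. The passage to $\mathcal R_j$ is the deformation to the normal cone of this closure. This is the recursion of \cite[\S1]{HP13}.

The homogeneous components of $\mathcal R_j$ and $\mathcal J_j$ are coherent, and the ring of holomorphic germs on a compact polydisc is noetherian \cite{Fr67}. By induction on $j$, Cartan's Theorems A and B and Hilbert's basis theorem show that $\mathcal R_j$ is locally finitely generated. Choose local homogeneous generators of $\mathcal R_\ell$,
\begin{equation}\label{eq:gen}
w_k=f_k(z)\,t^{-a_k},\qquad f_k\text{ holomorphic},\quad a_k\in\Z^\ell\qquad(1\le k\le N).
\end{equation}
We arrange that $w_j=t_j$ for $j\le\ell$, and that the list contains $g/t_j$ for every $g$ in a finite set of generators of $\mathcal I_j$. Put
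\begin{equation}\label{eq:Omega}
\Omega=\{(z,w(z,t));\ z\in X,\ t\in\R_{>0}^\ell\}\subset X\times\CC^N,
\qquad S=\overline\Omega\cap\{t=0\}.
\end{equation}
Let $p$ be the projection to $X$. Two systems of generators are polynomials in each other with holomorphic coefficients, so $\overline\Omega$, $S$ and $p$ are globally defined. The multi-normal cone to a subset $A\subset X$ is
\[
C_\chi(A)=\overline{p^{-1}(A)\cap\Omega}\cap S.
\]

At a point of $\overline\Omega\setminus\Omega$ some $t_j$ vanishes. Then all the chosen generators $g=t_j\cdot(g/t_j)$ of $\mathcal I_j$ vanish there. Hence $Z=\bigcup_jZ_j$ satisfies
\begin{equation}\label{eq:L}
p(\overline\Omega\setminus\Omega)\subset Z.
\end{equation}
This is the only property of the construction that we shall use.

\begin{df}
A \emph{local model} consists of an open set $X\subset\CC^n$, functions of the form \eqref{eq:gen} with $w_j=t_j$ for $j\le\ell$, and a holomorphic map $h=(h_1,\dots,h_r):X\to\CC^r$ whose zero set $Z$ is nowhere dense and satisfies \eqref{eq:L}. We keep the notations $\Omega$, $S$, $C_\chi$ for it.
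\end{df}

\begin{es}\label{ex:models}
\begin{enumerate}
\item (Linear models) Take the functions $t_j$ and $z_k/t^{a_k}$ $(1\le k\le n)$, where $a_k\in\Z_{\ge0}^\ell$ and each set $I_j=\{k;\ a_{kj}>0\}$ is non-empty. Put $Z_j=\{z_k=0,\ k\in I_j\}$. For $X=\CC^n$ we get $S=\CC^n$. The families of \cite{HP13} and the weighted models of \cite{HP15} are locally of this form.
\item (Hypersurfaces) Let $Z_j=\{g_j=0\}$, where the germs of the $g_j$ are pairwise coprime at each point. Then $\mathcal J_j=g_j\mathcal R_{j-1}$, and the generators are $t_j$ and $g_j/t_j$.
\end{enumerate}
\end{es}

\section{Multi-cones and sectors}\label{s2}

From now on we work in a local model. In each argument the sets involved lie in a fixed compact set, and we shrink $X$ around it when convenient. After rescaling $h$ we may assume that
\[
x:=-\log|h|^2>1 .
\]
We often use the \L ojasiewicz inequality \cite[Theorem 6.4]{BM88}: if $u,v$ are continuous subanalytic functions on a compact subanalytic set and $u^{-1}(0)\subset v^{-1}(0)$, then $|u|\ge c|v|^M$ for some $c>0$ and some integer $M\ge1$.

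By a \emph{resolution} we mean a finite composite $\pi:Y\to X$ of blow-ups with smooth centers over $Z$, such that $h\circ\pi$ generates the ideal of a divisor $\sum_{j\in J}m_jD_j$. Here $J$ is finite, $m_j\ge1$, and the components $D_j$ of $D=\pi^{-1}(Z)$ are smooth with normal crossings. Given finitely many coherent ideals with zero sets contained in $Z$, there is a resolution on which all of them become locally principal. This follows from the principalization theorem \cite[Theorem 1.10]{BM97}, applied to their product with $(h)$.

Let $\varpi:\widetilde Y\to Y$ be the real oriented blow-up of the $D_j$. Locally it is obtained by taking polar coordinates for the equations of the $D_j$. We regard $X\setminus Z$ as an open subset of $\widetilde Y$.

\begin{df}
Let $U'\subset U$ be relatively compact subanalytic open subsets of $X$. We say that $U'$ is \emph{properly contained} in $U$, and write $U'\pin U$, if for some resolution the sets $U'\setminus Z$ and $X\setminus(U\cup Z)$ have disjoint closures in $\widetilde Y$.
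\end{df}

For sectors in $\CC$ with vertex $Z=\{0\}$ this is the usual notion of a proper subsector. In general $U'\pin U$ implies $\overline{U'}\setminus Z\subset U$. The \L ojasiewicz inequality then gives
\begin{equation}\label{eq:dist}
\operatorname{dist}(z,\CC^n\setminus U)\ge c|h(z)|^M\qquad(z\in\overline{U'}).
\end{equation}

\begin{df}
\begin{enumerate}
\item A \emph{sector} is a non-empty family $\U$ of relatively compact subanalytic open subsets of $X$ such that, for all $U_1,U_2\in\U$, some $U'\in\U$ satisfies $U'\pin U_1\cap U_2$.
\item A sector is \emph{pseudoconvex} if for each $U\in\U$ there are a pseudoconvex open set $G$ and a member $U'\in\U$ with $U'\subset G\subset U$.
\item A \emph{punctured disc} in an open set $U$ is a holomorphic map $\phi$ from the unit disc $\Delta$ to $X$ with $\phi(0)\in Z$ and $\phi(\Delta\setminus\{0\})\subset U\setminus Z$.
\end{enumerate}
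\end{df}

An open set which meets $Z$ contains a punctured disc: take a small piece of a complex line through a point of $Z$ on which $h$ does not vanish identically.

For a relatively compact subanalytic open set $W\subset X\times\CC^N$ put
\[
U_W=p(W\cap\Omega).
\]
It is open, relatively compact and subanalytic in $X$.

\begin{df}
A \emph{box} is a set $W=B\times W_1\times\dots\times W_N$, where $B=\{|z-q|<R\}\Subset X$ and, for some $E\subset\{1,\dots,N\}$,
\[
W_k=\{|w|<R_k\}\quad(k\notin E),\qquad
W_k=\{w\in\Gamma_k;\ r_k<|w|<R_k\}\quad(k\in E).
\]
Here $r_k>0$, and $\Gamma_k$ is either $\CC^*$ or an angle $\{\alpha_k<\arg w<\beta_k\}$ with $\beta_k-\alpha_k\le2\pi$. We call $U_W$ a \emph{multi-cone}. The box is \emph{proper} if no $\Gamma_k$ equals $\CC^*$.
\end{df}

Proper boxes form a basis of the topology of $X\times\CC^N$. The next lemma eliminates $t$. For linear models, a description of multi-cones by monomial inequalities is given in \cite{HP15}.

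\begin{lem}\label{lem:elim}
For a box $W$ we have
\begin{equation}\label{eq:poly}
U_W=\{z\in B;\ f_k(z)\in\Gamma_k\ (k\in E),\ \ |g_\lambda(z)|<c_\lambda\ (\lambda\in\Lambda)\}.
\end{equation}
Here $\Lambda$ is finite and $g_\lambda=P_\lambda/Q_\lambda$, where $P_\lambda$ is a monomial in the $f_k$ and $Q_\lambda$ is a monomial in the $f_k$ with $k\in E$. The $g_\lambda$ depend only on $E$. The constants $c_\lambda$ depend continuously on the radii, and they decrease strictly when all the $R_k$ and $1/r_k$ do.
\end{lem}

\begin{proof}
Let $z\in B$ satisfy $f_k(z)\in\Gamma_k$ for $k\in E$. The condition $(z,w(z,t))\in W$ is a finite system $|u_i(z)|\,t^{b_i}<c_i$. The triples $(u_i,b_i,c_i)$ are $(f_k,-a_k,R_k)$ for all $k$ and $(1/f_k,a_k,1/r_k)$ for $k\in E$. With $\tau=\log t$ the system reads
\begin{equation}\label{eq:lin}
\langle b_i,\tau\rangle<d_i:=\log c_i-\log|u_i(z)|\in\R\cup\{+\infty\}.
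\end{equation}
By the transposition theorem for strict inequalities \cite[\S7.8]{Sc86}, it is solvable if and only if $\sum\lambda_id_i>0$ for every non-zero $\lambda$ in the cone $\{\lambda\ge0;\ \sum\lambda_ib_i=0\}$. Here $0\cdot\infty=0$. It suffices to test a finite set $\Lambda$ of non-zero integral generators of this rational cone. Take $g_\lambda=\prod u_i^{\lambda_i}$ and $c_\lambda=\prod c_i^{\lambda_i}$.
\end{proof}

On $U_W$ let $\varrho$ be the maximum of the functions
\[
|z-q|-R,\qquad |g_\lambda|-c_\lambda,\qquad \arg f_k-\beta_k,\qquad \alpha_k-\arg f_k,
\]
the last two being taken for those $k\in E$ with $\Gamma_k\ne\CC^*$. It is negative, continuous and plurisubharmonic. For $\delta\ge0$ put $U_W^\delta=\{\varrho<-\delta\}$.

\begin{prop}\label{prop:cone}
Let $W$ be a box.
\begin{enumerate}
\item Each $U_W^\delta$ is subanalytic and pseudoconvex.
\item Each $U_{W'}$ with $W'\Subset W$ lies in some $U_W^\delta$ with $\delta>0$, and each such $U_W^\delta$ lies in some $U_{W'}$ with $W'\Subset W$.
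\item If $\delta'>\delta\ge0$, then $U_W^{\delta'}\pin U_W^\delta$. One resolution serves for any finite number of boxes.
\item If $W$ is proper and $U_W\cap Z=\emptyset$, then no $U_W^\delta$ with $\delta>0$ contains a punctured disc.
\end{enumerate}
\end{prop}

\begin{proof}
The set $U_W^\delta$ has the form \eqref{eq:poly}. So it is cut out of a ball minus a hypersurface by requiring finitely many holomorphic functions to take values in semialgebraic open subsets of $\CC$. This gives 1. Assertion 2 follows from the last sentence of Lemma \ref{lem:elim}.

We prove 3. A point $z\in\overline{U_W}\setminus Z$ is the image of a point of $\overline W\cap\overline\Omega$, which lies in $\Omega$ by \eqref{eq:L}. Hence $f_k(z)\ne0$ for $k\in E$. By the \L ojasiewicz inequality there are $c,M$ with
\begin{equation}\label{eq:lower}
|f_k|\ge c|h|^M\quad(k\in E),\qquad |Q_\lambda|\ge c|h|^M\qquad\text{on }U_W.
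\end{equation}
Choose a resolution on which the ideals
\[
(f_k)+(h)^{M+1}\quad(k\in E),\qquad (P_\lambda,Q_\lambda)+(h)^{M+1}\quad(\lambda\in\Lambda)
\]
are locally principal. This can be done for finitely many boxes at once.

Let $\tilde y\in\widetilde Y$ be the limit of a sequence $z_\nu\in U_W^{\delta'}\setminus Z$, and put $y=\varpi(\tilde y)$. We claim that near $\tilde y$ the $f_k$ $(k\in E)$ have no zeros outside $D$, and that $f_k/|f_k|$ and $g_\lambda$ extend continuously. This is clear if $y\notin D$, so let $y\in D$.

A principal ideal of the local ring $\OO_{Y,y}$ is generated by one member of any given system of generators. By \eqref{eq:lower} at the points $z_\nu$, no element of $(h)^{M+1}$ divides $f_k$ or $Q_\lambda$. So $f_k$ generates the first ideal. It is then a unit times a monomial in the equations of the $D_j$, and $f_k/|f_k|$ is continuous near $\tilde y$. Likewise, one of $P_\lambda,Q_\lambda$ divides the other. If $P_\lambda$ divides $Q_\lambda$, the quotient has modulus at least $1/c_\lambda$ at the $z_\nu$, so it is a unit. In both cases $g_\lambda$ is holomorphic at $y$. This proves the claim.

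By continuity, the inequalities defining $U_W^\delta$ hold at all points of $X\setminus Z$ near $\tilde y$. Hence $\tilde y$ is not in the closure of $X\setminus(U_W^\delta\cup Z)$, which proves 3.

Finally let $W$ be proper, and let $\phi$ be a punctured disc in $U_W^\delta$ with $\delta>0$. For $k\in E$ the function $f_k\circ\phi$ maps $\Delta\setminus\{0\}$ into an angle. By the open mapping theorem it does not vanish at $0$. The functions in \eqref{eq:poly} are therefore continuous at $\phi(0)$, and $\phi(0)\in U_W\cap Z$. This proves 4.
\end{proof}

For a compact set $K\subset\overline\Omega$, let $\U_K$ be the family of the sets $U_W$ with $W\supset K$. We write $\U_\xi$ when $K=\{\xi\}$.

\begin{cor}\label{cor:sector}
The family $\U_K$ is a sector. For $\xi\in S$ the sector $\U_\xi$ is pseudoconvex, and it has a member without punctured discs if and only if $\xi\notin C_\chi(Z)$.
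\end{cor}

\begin{proof}
Given $W\supset K$, choose finitely many pairs of boxes $W'_i\Subset W''_i\subset W$ such that $W'=\bigcup W'_i$ contains $K$. Then $U_{W'}=\bigcup U_{W'_i}\pin U_W$ by parts 2 and 3 of Proposition \ref{prop:cone}. So $\U_K$ is a sector, and $\U_\xi$ is pseudoconvex by part 1.

If $\xi\in C_\chi(Z)$, every member of $\U_\xi$ meets $Z$ and so contains a punctured disc. Otherwise $U_W\cap Z=\emptyset$ for some proper box $W\ni\xi$, and parts 2 and 4 apply.
\end{proof}

\section{Multi-specialization}\label{s3}

Let $\rho:X\to X_{sa}$ be the morphism to the subanalytic site, and let $F\in D^b(\CC_{X_{sa}})$. For $W$ as above, we view $W\cap\Omega$ as a relatively compact subanalytic open subset of $X\times\R^\ell$.

\begin{df}
We denote by $\nu^k_\chi F$ the restriction to $S$ of the sheaf associated with $W\mapsto H^k(W\cap\Omega;p^{-1}F)$. For a sector $\U$ we put
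\[
H^k(\U;F)=\varinjlim_{U\in\U}H^k(U;F).
\]
\end{df}

In the setting of \cite{HP13}, $\nu_\chi^kF$ is the sheaf $\rho^{-1}H^k\nu^{sa}_\chi F$ of that paper.

\begin{lem}\label{lem:fiber}
For every $\xi\in S$ we have $(\nu^k_\chi F)_\xi\simeq H^k(\U_\xi;F)$.
\end{lem}

\begin{proof}
It suffices to show that $H^k(U_W;F)\to H^k(W\cap\Omega;p^{-1}F)$ is bijective for a box $W$. By truncation we may assume that $F$ is a sheaf. Then $F=\varinjlim\rho_*F_i$ with $F_i$ $\R$-constructible, and $p^{-1}F=\varinjlim\rho_*p^{-1}F_i$. On a relatively compact subanalytic open set, cohomology commutes with filtrant limits, and for constructible sheaves it is the ordinary cohomology \cite{KS01,Pr08}. So we may assume that $F$ is an ordinary sheaf.

The map $W\cap\Omega\to U_W$ is a surjective submersion. By \eqref{eq:lin} its fibers are convex in the coordinates $\log t$. For a submersion with contractible fibers, $F\to Rp_*p^{-1}F$ is an isomorphism \cite[Proposition 3.3.9]{KS90}.
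\end{proof}

We recall what we need about Whitney functions from \cite{KS96} and \cite[\S8]{HP13}. The functor $\Gamma(X;\,\cdot\wtens\mathcal C^\infty_X)$ is exact on $\R$-constructible sheaves. For $V$ open and subanalytic, it sends $\CC_V$ to the smooth functions which are flat on $X\setminus V$, that is, vanish there with all derivatives. Its Dolbeault complex computes $R\Gamma(X;\,\cdot\wtens\OO_X)$.

For $A$ locally closed and subanalytic there is a subanalytic sheaf $\mathcal C^{\infty,\mathrm w}_{X|A}$, with Dolbeault complex $\OW_{X|A}$. For $U$ relatively compact, open and subanalytic,
\begin{equation}\label{eq:sections}
R\Gamma(U;\OW_{X|A})\simeq R\Gamma\bigl(X;(D'\CC_U)_A\wtens\OO_X\bigr),
\end{equation}
where $D'\CC_U=R\mathcal Hom(\CC_U,\CC_X)$. The same formula holds for smooth functions. The sequence $0\to\CC_{X\setminus Z}\to\CC_X\to\CC_Z\to0$ gives an exact sequence of the sheaves $\mathcal C^{\infty,\mathrm w}_{X|A}$ and a distinguished triangle
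\begin{equation}\label{eq:triangle}
\OF\to\OW_X\to\OW_{X|Z}\xrightarrow{+1}.
\end{equation}
As in \cite{HP13} we put
\[
\A^{<0}_\chi=\nu^0_\chi\OF,\qquad\A_\chi=\nu^0_\chi\OW_X,\qquad\A^{CF}_\chi=\nu^0_\chi\OW_{X|Z}.
\]
We call \emph{Borel map} any map induced in degree zero by $\OW_X\to\OW_{X|Z}$. If $D'\CC_U\simeq\CC_{\overline U}$, it sends a holomorphic function on $U$ which extends smoothly to $X$ to its jet along $\overline U\cap Z$. For any $U$, the elements of $H^0(U;\OW_X)$ are determined by their values on $U$.

Let $\F^q(\overline U)$ be the space of smooth $(0,q)$-forms on $X$ which are flat on $Z$, modulo those which are flat on $Z\cup\overline U$. The complex $(\F^\bullet(\overline U),\db)$ computes $R\Gamma(X;\CC_{\overline U\setminus Z}\wtens\OO_X)$.

\begin{lem}\label{lem:factor}
If $U'\pin U$, the restriction from $U$ to $U'$ factors as
\[
H^k(U;\OF)\to H^k\F^\bullet(\overline{U'})\to H^k(U';\OF).
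\]
Moreover every section of $\mathcal C^{\infty,\mathrm w}_{X|X\setminus Z}$ on $U$ agrees on $U'$ with a smooth function on $X$ which is flat on $Z$.
\end{lem}

\begin{proof}
The target of $(D'\CC_U)_{X\setminus Z}\to(D'\CC_{U'})_{X\setminus Z}$ is supported in $\overline{U'}$. So this morphism factors through the restriction of its source to $\overline{U'}$. Since $\overline{U'}\setminus Z\subset U$, that restriction is $\CC_{\overline{U'}\setminus Z}$. Now apply \eqref{eq:sections} and its version for smooth functions.
\end{proof}

\section{Plurisubharmonic weights}\label{s4}

We write $\LL u(\eta)$ for the Levi form of a function $u$ on a $(1,0)$-vector $\eta$. The next proposition is the main step. Its proof finds a function which is convex along the null direction of a semi-positive form, and then adds a large multiple of that form. This device is familiar from the $\db$-Neumann problem; see \cite{Ca84}.

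\begin{prop}\label{prop:psi}
Let $U'\pin U$, and assume that $U$ contains no punctured disc. Then there is a real function $\psi\in C^\infty(U')$ such that
\[
|\psi|\le Cx,\qquad \LL\psi(\eta)\ge\frac{|\partial x(\eta)|^2}{x}\qquad\text{on }U'.
\]
\end{prop}

\begin{proof}
The hypothesis implies $U\cap Z=\emptyset$. Fix a resolution as in the definition of $U'\pin U$, and let $L$ be the closure of $U'$ in $\widetilde Y$. It is compact.

For $y\in D$ put $J(y)=\{j\in J;\ y\in D_j\}$ and
\[
\Sigma(y)=\{a\in\R^J_{\ge0};\ |a|=1,\ a_j=0\text{ for }j\notin J(y)\}.
\]
We use charts $((y_j)_{j\in J_0},y')$ centered at a point $y^0\in D$, with $J_0=J(y^0)$, in which $D_j=\{y_j=0\}$ and no other component of $D$ appears. Write $y_j=e^{-\zeta_j}$, $r_j=|y_j|$ and $\theta_j=\operatorname{Im}\zeta_j$. Then $(r_j,\theta_j,y')$ are coordinates on $\widetilde Y$.

Put $\TT=\R/2\pi\Z$. The torus $\TT^{J(y)}$ acts on $\varpi^{-1}(y)$ by translation of the $\theta_j$, and this action does not depend on the chart. For $a\in\Sigma(y)$ we thus get a vector field $\partial_a=\sum a_j\,\partial/\partial\theta_j$ on this fiber. Consider the compact set
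\[
\mathcal M=\{(\tilde y,a);\ \tilde y\in L,\ \varpi(\tilde y)\in D,\ a\in\Sigma(\varpi(\tilde y))\}.
\]

\medskip\noindent
(i) \emph{For $(\tilde y,a)\in\mathcal M$, the half-orbit $\{\tilde y+\tau a;\ \tau\ge0\}$ is not contained in $L$.}

Suppose that it is, and put $J'=\{j;\ a_j>0\}$. The closure of $\R_{\ge0}a$ in $\TT^{J'}$ is a subtorus. Its Lie algebra is a rational subspace containing $a$, so it contains an integral vector $(d_j)_{j\in J'}$ with all $d_j>0$. Put $d_j=0$ for $j\notin J'$. As $L$ is closed, it contains the circle $\tilde y+\R d$.

Take a chart centered at $\varpi(\tilde y)$, and let $\theta_j$ be the angles of $\tilde y$. Define $\phi:\Delta\to Y$ by
\[
y_j=\epsilon\,e^{-i\theta_j}u^{d_j}\quad(j\in J_0),\qquad y'=0\qquad(u\in\Delta).
\]
Then $\phi(0)\in D$ and $\phi(\Delta\setminus\{0\})\cap D=\emptyset$. For small $\epsilon>0$, the set $\phi(\Delta\setminus\{0\})$ lies in any prescribed neighborhood of the circle in $\widetilde Y$. Since $U'\pin U$, it then lies in $U$. So $\pi\circ\phi$ is a punctured disc in $U$, a contradiction.

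\medskip\noindent
(ii) \emph{There is a real function $\beta\in C^\infty(\widetilde Y\times\R^J)$ with $\partial_a^2\beta(\tilde y,a)>0$ on $\mathcal M$.}

Take a chart centered at $y^0\in\varpi(L)\cap D$, and let $L_0\subset\TT^{J_0}$ be the fiber of $L$ over $y^0$. Choose a smooth function $b\ge0$ on $\TT^{J_0}$ whose zero set is $L_0$. Put
\[
\beta_0(\theta,a)=\int_0^\infty e^{-\tau}\,b(\theta+\tau a)\,d\tau\qquad(a\in\R^{J_0}).
\]
This function is smooth. Integration by parts gives $\partial_a\beta_0=\beta_0-b$, hence
\[
\partial_a^2\beta_0=\beta_0-b-\partial_ab.
\]
On $L_0$ both $b$ and $db$ vanish, and $\beta_0>0$ on $L_0\times\Sigma(y^0)$ by (i). So $\partial_a^2\beta_0>0$ on $\Theta\times\Sigma(y^0)$ for some neighborhood $\Theta$ of $L_0$.

Shrink the chart so that all points of $L$ above it have their angles in $\Theta$. For $y\in D$ in the chart we have $\Sigma(y)\subset\Sigma(y^0)$. Thus $\beta_0$, regarded as independent of the $a_j$ with $j\notin J_0$, has the required property above the chart. Cover $\varpi(L)\cap D$ by finitely many such charts and glue with a partition of unity on $Y$. The property is preserved, because functions on $Y$ are constant on the fibers of $\varpi$.

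\medskip\noindent
(iii) \emph{Auxiliary functions.}

Let $\mathcal T$ be the pull-back to $\widetilde Y$ of the logarithmic tangent bundle of $(Y,D)$. A local frame is given by $\partial/\partial y'$ and
\[
\frac{\partial}{\partial\zeta_j}=-\frac12\Bigl(r_j\frac{\partial}{\partial r_j}+i\frac{\partial}{\partial\theta_j}\Bigr)\qquad(j\in J_0).
\]
These are smooth complex vector fields on $\widetilde Y$. So the Levi form of a smooth function on $\widetilde Y$ extends continuously to $\mathcal T$. Fix a continuous hermitian norm $|\eta|$ on $\mathcal T$.

There is a smooth function $\psi_0$ on $Y\setminus D$, with $\psi_0=O(x)$ on $U'$, whose Levi form extends to a smooth hermitian form $\omega$ on $Y$ which is positive definite on $\varpi(L)$. This is the usual construction of a K\"ahler form on a blow-up \cite[\S3.3.3]{Vo02}. One starts from $|z|^2$ and at each blow-up adds a small positive multiple of $\log\|e\|^2$, where $e$ is the canonical section defining the exceptional divisor and the metric is suitably chosen. These terms are $O(x)$ because the centers lie over $Z$. We also regard $\omega$ as a semi-positive form on $\mathcal T$ over $L$.

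Let $e_j$ be the canonical section of $\OO(D_j)$. Choose smooth metrics such that $s_j=-\log\|e_j\|\ge1$ on $U'$. Put $s=(s_j)_{j\in J}$, and let $\sigma=|s|$ be its Euclidean norm. In a chart, $s_j-\operatorname{Re}\zeta_j$ $(j\in J_0)$ and $s_j$ $(j\notin J_0)$ are smooth on $Y$. Hence $\partial s_j$ extends continuously to $\mathcal T$, and $|\LL s_j|\le C\omega$ on $U'$. Moreover $x-2\sum m_js_j$ is smooth on $Y$. Therefore, on $U'$,
\begin{equation}\label{eq:xsigma}
C^{-1}\sigma\le x\le C\sigma,\qquad |\partial x(\eta)|\le C|\eta|.
\end{equation}
(If $D$ is empty the proposition is trivial, so we assume $J\neq\emptyset$.)

For a unit vector $a\in\R^J$ consider the continuous semi-positive form
\[
\mathcal Q_a(\eta)=\omega(\eta)+\sum_j|\partial s_j(\eta)|^2-\Bigl|\sum_ja_j\,\partial s_j(\eta)\Bigr|^2 .
\]
With $a=s/\sigma$, the chain rule gives $\LL\sigma=\sum a_j\LL s_j+\sigma^{-1}(\mathcal Q_a-\omega)$. So for a large constant $C_1$ the function $\psi_1=\sigma+C_1\psi_0$ satisfies
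\begin{equation}\label{eq:psi1}
\sigma\,\LL\psi_1\ge\mathcal Q_a\qquad\text{on }U',\quad a=s/\sigma.
\end{equation}

Next put $\psi_2=\sigma^{-1}\beta(\,\cdot\,,s/\sigma)$, and write $\beta_a=\beta(\,\cdot\,,a)$ for constant $a$. In the coordinates $(\zeta,y')$ the first and second derivatives of $s$ are bounded. Hence those of $s/\sigma$ are $O(\sigma^{-1})$, and those of $\sigma^{-1}$ are $O(\sigma^{-2})$. It follows that
\begin{equation}\label{eq:psi2}
\sigma\,\LL\psi_2(\eta)=\LL\beta_a(\eta)\big|_{a=s/\sigma}+O(\sigma^{-1})|\eta|^2\qquad\text{on }U'.
\end{equation}

\medskip\noindent
(iv) \emph{Conclusion.}

Let $(\tilde y,a)\in\mathcal M$, put $y=\varpi(\tilde y)$, and suppose that $\mathcal Q_a(\eta)=0$ at $\tilde y$. From $\omega(\eta)=0$ we get $\eta=\sum_{j\in J(y)}\eta_j\,\partial/\partial\zeta_j$. Then $\partial s_j(\eta)$ is $\eta_j/2$ for $j\in J(y)$ and is zero for the other $j$. By the equality case of the Cauchy--Schwarz inequality, $\eta$ is a multiple of $\eta_a=\sum a_j\,\partial/\partial\zeta_j$. Since $r_j=0$ at $\tilde y$ whenever $a_j\ne0$, we have
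\[
\LL\beta_a(\eta_a)=\tfrac14\,\partial_a^2\beta(\tilde y,a)>0.
\]
The unit sphere bundle of $\mathcal T$ over $\mathcal M$ is compact. So there are $A,c>0$ such that $A\mathcal Q_a+\LL\beta_a\ge2c|\eta|^2$ on $\mathcal M$.

If $z_\nu\in U'$ and $\sigma(z_\nu)\to\infty$, all limit points of $(z_\nu,s(z_\nu)/\sigma(z_\nu))$ lie in $\mathcal M$. By \eqref{eq:psi1}, \eqref{eq:psi2} and continuity, there is therefore a $\sigma_0$ such that
\[
\sigma\,\LL(A\psi_1+\psi_2)(\eta)\ge c|\eta|^2
\]
on $U'\cap\{\sigma\ge\sigma_0\}$. The rest of $U'$ is relatively compact in $Y\setminus D$, and there $\mathcal Q_a\ge\omega\ge c'|\eta|^2$. After increasing $A$, the inequality holds on all of $U'$. By \eqref{eq:xsigma}, a large multiple of $A\psi_1+\psi_2$ is the required function.
\end{proof}

For a measurable form $v$ on an open set $G$ put
\[
\|v\|_m^2=\int_G|v|^2e^{mx}=\int_G|v|^2|h|^{-2m},
\]
using the Euclidean norm and volume. These norms increase with $m$. We call $v$ \emph{$L^2$-flat} if all of them are finite. The factor $1/x$ in Proposition \ref{prop:psi} is large enough for our purpose because $\int^\infty dx/x$ diverges.

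\begin{cor}\label{cor:weight}
Under the hypotheses of Proposition \ref{prop:psi}, let $v$ be an $L^2$-flat form on an open set $G\subset U'$. There is a smooth plurisubharmonic function $\varphi$ on $U'$ such that
\[
\int_G|v|^2e^{-\varphi}<\infty,\qquad \varphi\le C_m-mx\quad\text{for every }m.
\]
\end{cor}

\begin{proof}
Let $\psi$ and $C$ be as in the proposition. Choose numbers $x_m>1$ $(m\ge1)$ with $x_{m+1}\ge3x_m$ and
\[
\int_{G\cap\{x\ge x_m\}}|v|^2e^{(m+C)x}\le2^{-m}.
\]
Since $\log3>1$, there is a smooth function $\kappa$ on $(0,\infty)$ which vanishes on $(0,x_1]$ and satisfies $0\le\kappa''(x)\le1/x$ and $\kappa'(x_{m+1})=m$ for all $m$. Then $\kappa(x)\le mx$ for $x\le x_{m+1}$, and $\kappa(x)/x\to\infty$. So $\varphi=\psi-\kappa(x)$ has the two displayed properties.

As $-x$ is plurisubharmonic and $\kappa'\ge0$, we have
$\LL\varphi\ge\LL\psi-\kappa''(x)|\partial x|^2\ge0$.
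\end{proof}

\section{Flat solutions of the Cauchy--Riemann equation}\label{s5}

We use the following form of H\"ormander's theorem \cite[Theorem 4.4.2]{Ho90}. Let $G\subset\CC^n$ be bounded and pseudoconvex, and let $\varphi$ be plurisubharmonic on $G$. If $v$ is a $\db$-closed $(0,q)$-form with $q\ge1$ and $\int_G|v|^2e^{-\varphi}<\infty$, there is a solution of $\db u=v$ with
\begin{equation}\label{eq:Hor}
\int_G|u|^2e^{-\varphi}\le C_G\int_G|v|^2e^{-\varphi}.
\end{equation}
The constant $C_G$ does not depend on $\varphi$.

\begin{prop}\label{prop:L2}
Let $G\Subset X$ be pseudoconvex, and let $v$ be a $\db$-closed $L^2$-flat $(0,q)$-form on $G$. Assume either that $q\ge2$, or that $q=1$ and $G\subset U'\pin U$, where $U$ contains no punctured disc. Then $\db u=v$ has an $L^2$-flat solution on $G$.
\end{prop}

\begin{proof}
For $q=1$, apply \eqref{eq:Hor} with the weight of Corollary \ref{cor:weight}.

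Let $q\ge2$. For each $m\ge1$ the weight $-mx$ gives a solution $u_m$ with $\|u_m\|_m<\infty$. The form $u_{m+1}-u_m$ is closed of degree $q-1\ge1$. So $u_{m+1}-u_m=\db v_m$ with $\|v_m\|_m<\infty$.

Take a smooth function $\gamma$ on $\R$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Put $\gamma_m=\gamma(|h|/\epsilon_m)$. Then $|d\gamma_m|\le C/|h|$ with $C$ independent of $\epsilon_m$, so
\[
\|\db(\gamma_mv_m)\|_{m-1}^2\le C'\int_{G\cap\{|h|\le\epsilon_m\}}\bigl(|v_m|^2+|\db v_m|^2\bigr)e^{mx}.
\]
Since $Z$ has measure zero, we can choose $\epsilon_m>0$ with $\|\db(\gamma_mv_m)\|_{m-1}\le2^{-m}$. The series $u=u_1+\sum_{m\ge1}\db(\gamma_mv_m)$ converges in $L^2$, and $\db u=v$. For each $M$ we have
\[
u=u_M-\sum_{m<M}\db\bigl((1-\gamma_m)v_m\bigr)+\sum_{m\ge M}\db(\gamma_mv_m).
\]
The middle sum is in $L^2$ and vanishes where $|h|$ is small. Hence $\|u\|_{M-1}<\infty$ for all $M$.
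\end{proof}

By the \L ojasiewicz inequality, a smooth form is flat on $Z$ if and only if all its derivatives are locally $O(|h|^m)$ for every $m$. In particular such a form is $L^2$-flat on relatively compact sets. The next lemma takes us back from $L^2$-flat forms to smooth ones.

\begin{lem}\label{lem:reg}
Let $U'\pin U$. Let $v$ be a smooth $(0,q+1)$-form on $X$ which is flat on $Z$, and let $u$ be an $L^2$-flat solution of $\db u=v$ on $U$. There is a smooth $(0,q)$-form $u'$ on $X$, flat on $Z$, with $\db u'=v$ near $\overline{U'}\setminus Z$. If $q=0$, one can take $u'=u$ near $\overline{U'}\setminus Z$.
\end{lem}

\begin{proof}
Fix an open set $X_1$ with $\overline U\subset X_1\Subset X$. By \eqref{eq:dist} we can choose $r(z)=c|h(z)|^{2M}$ so that, for $z\in X_1\setminus Z$, the ball $B(z,2r(z))$ has the following properties. It lies in a fixed compact subset of $X$. On it we have $|h(z)|/2\le|h|\le2|h(z)|$. It lies in $U$ if $z\in\overline{U'}$.

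Let $\vartheta$ be the formal adjoint of $\db$. The operator $\Box=\db\vartheta+\vartheta\db$ acts on coefficients as a constant multiple of the Laplacian. Let $\Phi$ be its standard fundamental solution. With $\gamma$ as in the preceding proof, define coefficientwise
\[
\mathsf Kg(z)=\int\Phi(z')\,\gamma\bigl(|z'|/r(z)\bigr)\,g(z-z')\,dz'\qquad(z\in X_1\setminus Z).
\]
Call an operator \emph{regularizing} if it has the form $\int k(z,z')g(z-z')\,dz'$, where $k$ is a smooth matrix supported in $|z'|\le r(z)$ and each derivative of $k$ is bounded by a constant times a power of $1/|h(z)|$. This class is stable under composition with constant coefficient differential operators on either side.

The derivatives of $\gamma(|z'|/r(z))$ are supported in $r(z)/2\le|z'|\le r(z)$. So the commutators of $\mathsf K$ with constant vector fields are regularizing, and so is $\mathsf K\Box-1$. Consequently
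\begin{equation}\label{eq:homotopy}
\db\,\vartheta\mathsf K+\vartheta\mathsf K\,\db=1-\mathsf R
\end{equation}
with $\mathsf R$ regularizing. Locally on $X_1\setminus Z$, the operator $\mathsf K$ is a convolution plus an operator with smooth kernel. Hence \eqref{eq:homotopy} holds for distributions too.

Extend $u$ by zero and put $u'=\vartheta\mathsf Kv+\mathsf Ru$. By the Cauchy--Schwarz inequality, for each multi-index $\alpha$ there is an $M_\alpha$ such that
\[
|\partial^\alpha\mathsf Ru(z)|\le C_{\alpha,m}\,|h(z)|^{m-M_\alpha}\|u\|_m\qquad\text{for all }m.
\]
Commuting derivatives with $\mathsf K$ and using the local integrability of $\Phi$, we see that all derivatives of $\mathsf Kv$ are also $O(|h|^m)$ for every $m$. Thus $u'$ extends by zero to a smooth form on $X_1$ which is flat on $Z$.

Near $\overline{U'}\setminus Z$ only the values of $u$ on $U$ enter \eqref{eq:homotopy}. There we get $u'=u-\db\vartheta\mathsf Ku$, so $\db u'=v$. If $q=0$, then $\vartheta\mathsf Ku=0$. Finally multiply $u'$ by a function in $C_c^\infty(X_1)$ equal to $1$ near $\overline U$.
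\end{proof}

\section{Multi-specialization and the Borel--Ritt sequence}\label{s6}

We begin with the obstruction. For $P\in\CC[[T]]$, choose by Borel's lemma a smooth function $\widetilde P$ on $\CC$ with Taylor series $P$ at $0$. Then $\db(\widetilde P\circ h_i)$ is flat on $Z$. So $\widetilde P\circ h_i$ defines an element $P(h_i)\in H^0(X;\OW_{X|Z})$, which depends only on $P$ and is linear in $P$.

\begin{lem}\label{lem:obstruction}
Let $U'\pin U$, and let $\phi$ be a punctured disc in $U'$ with $h_i\circ\phi\not\equiv0$. If $P(h_i)|_U$ is the image of some $f\in H^0(U;\OW_X)$, then $P$ converges.
\end{lem}

\begin{proof}
By Lemma \ref{lem:factor}, $f-\widetilde P\circ h_i$ agrees on $U'$ with a smooth function flat on $Z$. Hence $f\circ\phi$ is bounded near $0$. It extends holomorphically to $0$, with Taylor series $P(h_i\circ\phi)$. In a suitable coordinate $u$ we have $h_i\circ\phi=u^d$ with $d\ge1$. So $P(u^d)$ converges, and therefore $P$ does.
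\end{proof}

\begin{teo}\label{th:sector}
Let $\U$ be a pseudoconvex sector. Then $H^k(\U;\OF)=0$ for $k\ge2$, and the following conditions are equivalent.
\begin{enumerate}
\item Some member of $\U$ contains no punctured disc.
\item $H^1(\U;\OF)=0$.
\item The Borel map $H^0(\U;\OW_X)\to H^0(\U;\OW_{X|Z})$ is surjective.
\end{enumerate}
If they fail, the cokernel of the Borel map contains a copy of $\CC[[T]]/\CC\{T\}$.
\end{teo}

\begin{proof}
Consider a class in $H^k(\U;\OF)$, where either $k\ge2$, or $k=1$ and condition 1 holds. By Lemma \ref{lem:factor} it comes from $H^k\F^\bullet(\overline{U_1})$ for some $U_1\in\U$. So it is represented by a smooth $(0,k)$-form $v$ on $X$ which is flat on $Z$ and $\db$-closed on $U_1$. If $k=1$, we may assume that $U_1$ is properly contained in a member of $\U$ without punctured discs.

Choose $U_2,U_3\in\U$ and a pseudoconvex open set $G$ with
\[
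U_3\pin U_2\subset G\subset U_1.
\]
Proposition \ref{prop:L2} gives an $L^2$-flat solution of $\db u=v$ on $G$. By Lemma \ref{lem:reg}, $v$ is a coboundary in $\F^\bullet(\overline{U_3})$, so the class is zero. This proves the vanishing for $k\ge2$ and the implication $1\Rightarrow2$. The implication $2\Rightarrow3$ follows from \eqref{eq:triangle}.

Suppose that 1 fails. For each punctured disc $\phi$, some $h_i\circ\phi$ is not identically zero. Since $\U$ is directed and there are finitely many indices, there is a single $i$ such that every member of $\U$ contains a punctured disc with $h_i\circ\phi\not\equiv0$. By Lemma \ref{lem:obstruction}, the map $P\mapsto P(h_i)$ embeds any linear complement of $\CC\{T\}$ in $\CC[[T]]$ into the cokernel of the Borel map. In particular 3 fails.
\end{proof}

\begin{teo}\label{th:germ}
Let $\chi$ be any finite ordered family of nowhere dense closed complex subspaces of a complex manifold, with union $Z$, or consider any local model. Then $\nu^k_\chi\OF=0$ on all of $S$ for $k\ge2$. For $\xi\in S$ the following conditions are equivalent.
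\begin{enumerate}
\item $\xi\notin C_\chi(Z)$.
\item $(\nu^1_\chi\OF)_\xi=0$.
\item The sequence \eqref{BR} is exact at $\xi$.
\end{enumerate}
At each point of $C_\chi(Z)$ the cokernel of $\A_\chi\to\A^{CF}_\chi$ is infinite-dimensional.
\end{teo}

\begin{proof}
The statement is local on $X$. By Lemma \ref{lem:fiber} and Corollary \ref{cor:sector}, it is Theorem \ref{th:sector} for the sector $\U_\xi$.
\end{proof}

Next we consider an open multi-cone. As in \cite[\S\S7--8]{HP13}, an asymptotic expansion on it means one on each smaller multi-cone. So for a box $W$ we put
\[
\A(W)=\varprojlim_{W'\Subset W}H^0(U_{W'};\OW_X),\qquad
\A^{CF}(W)=\varprojlim_{W'\Subset W}H^0(U_{W'};\OW_{X|Z}).
\]
The elements of $\A(W)$ are holomorphic functions on the whole of $U_W$.

\begin{teo}\label{th:open}
Let $W$ be a box. The Borel map $\A(W)\to\A^{CF}(W)$ is surjective if and only if no $U_{W'}$ with $W'\Subset W$ contains a punctured disc. For a proper box, it is surjective if and only if $U_W\cap Z=\emptyset$.
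\end{teo}

\begin{proof}
By Proposition \ref{prop:cone} we may replace the sets $U_{W'}$ by the sets $U^\delta=U_W^\delta$ with $\delta>0$, and the second assertion follows from the first. Necessity follows from Lemma \ref{lem:obstruction}.

Assume that no $U^\delta$ with $\delta>0$ contains a punctured disc. In particular $U_W\cap Z=\emptyset$. Let $A(U^\delta)$ be the Fr\'echet space of $L^2$-flat holomorphic functions on $U^\delta$. By Lemmas \ref{lem:factor} and \ref{lem:reg}, for $\delta<\delta'$ restriction gives maps
\begin{equation}\label{eq:interlace}
H^0(U^\delta;\OF)\to A(U^{\delta'}),\qquad A(U^\delta)\to H^0(U^{\delta'};\OF).
\end{equation}

(i) \emph{If $0<\epsilon<\delta<\delta'$, every $f\in A(U^\delta)$ is a limit in $A(U^{\delta'})$ of elements of $A(U^\epsilon)$.}

We adapt the usual $L^2$ proof of Runge approximation. Choose $\delta<\delta_1<\delta_2<\delta'$. With the constants of \eqref{eq:dist} for $U^{\delta_2}\pin U^{\delta_1}$, put
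\[
\gamma(z)=\min\Bigl\{1,\ \frac{\operatorname{dist}(z,\CC^n\setminus U^{\delta_1})}{c|h(z)|^M}\Bigr\}\qquad(z\in U^\epsilon).
\]
This function is locally Lipschitz, with $|d\gamma|\le C|h|^{-M-1}$. It equals $1$ on $U^{\delta_2}$, and its support in $U^\epsilon$ lies in $U^\delta$. Hence $\gamma f$ and $v=\db(\gamma f)$ are $L^2$-flat on $U^\epsilon$, and $v$ is supported in $\{\varrho\ge-\delta_2\}$.

Apply Corollary \ref{cor:weight} to $v$ and $U^\epsilon\pin U^{\epsilon/2}$, and call the resulting weight $\varphi$. For $j\ge1$, solve $\db u_j=v$ on $U^\epsilon$ by \eqref{eq:Hor} with the weight $\varphi+j(\varrho+\delta')$. Since $\varrho<0$, each $u_j$ is $L^2$-flat. Since $\varrho+\delta'<0$ on $U^{\delta'}$,
\[
\int_{U^{\delta'}}|u_j|^2e^{-\varphi}\le Ce^{-j(\delta'-\delta_2)}\int_{U^\epsilon}|v|^2e^{-\varphi}\longrightarrow0 .
\]
Thus the functions $\gamma f-u_j\in A(U^\epsilon)$ tend to $f$ in $A(U^{\delta'})$.

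(ii) Let $F\in\A^{CF}(W)$. For each $\delta>0$ the family $\{U^\epsilon\}_{0<\epsilon<\delta}$ is a pseudoconvex sector. By Theorem \ref{th:sector}, $F$ lifts to $H^0(U^\delta;\OW_X)$.

Put $V_\nu=U^{1/\nu}$ and choose lifts $F_\nu\in H^0(V_{\nu+2};\OW_X)$. By \eqref{eq:interlace}, $F_{\nu+1}-F_\nu$ belongs to $A(V_{\nu+1})$, and $F_{\nu+1}$ remains a lift if we add an element of $A(V_{\nu+4})$ to it. Using (i), we modify $F_2,F_3,\dots$ in turn so that
\[
\|F_{\nu+1}-F_\nu\|_\nu\le2^{-\nu}\qquad\text{on }V_\nu .
\]
Then $F_\nu$ converges to a holomorphic function $f$ on $U_W$, and $f-F_\nu\in A(V_\nu)$ for all $\nu$. By \eqref{eq:interlace}, $f$ belongs to $H^0(V_{\nu-1};\OW_X)$ and lifts $F$ there. As $\nu$ is arbitrary, $f\in\A(W)$ is a lift of $F$.
\end{proof}

\begin{es}[Linear models]
In Example \ref{ex:models}.1 we have
\[
C_\chi(Z)=\bigcup_j\{\xi;\ \xi_k=0\text{ for all }k\in I_j\}.
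\]
The sector $\U_\xi$ has a basis of connected sets, and a holomorphic function which is flat at an interior point of such a set is zero. So the Borel map is surjective outside this union, while on the union it is injective and not surjective.

Under H1--H3, the set $S\setminus C_\chi(Z)$ is defined by the non-vanishing of the fiber components attached to the \emph{maximal} members of $\chi$. For a flag (Takeuchi's case in \cite{HP13}), only one of the $\ell$ conditions defining $S^\circ$ remains.
\end{es}

\begin{es}\label{ex:global}
Here are two cases of Theorem \ref{th:sector} for larger compact sets $K\subset S$.
\begin{enumerate}
\item (Majima) Let $Z_j=\{z_j=0\}\subset\CC^\ell$, and let $K\subset\{|\xi_1|=\dots=|\xi_\ell|=1\}$ be a subtorus with Lie algebra $\mathfrak l\subset\R^\ell$. The sector $\U_K$ is equivalent to the family of pseudoconvex sets
\[
\{0<|z_j|<\epsilon\ \ (1\le j\le\ell),\quad|\arg z^b|<\epsilon\ \ (b\in\mathcal B)\},
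\]
where $\mathcal B$ is a basis of $\mathfrak l^\perp\cap\Z^\ell$. The vanishing orders of a punctured disc in such a set form a non-zero vector of $\mathfrak l\cap\Z^\ell_{\ge0}$. Conversely, every such vector comes from a monomial disc. Hence the Borel--Ritt theorem holds on $\U_K$ if and only if $\mathfrak l\cap\R^\ell_{\ge0}=\{0\}$.
\item (Cones) Let $\ell=1$ and $Z=\{0\}\subset\CC^n$, and let $K$ be a compact subset of the unit sphere. A punctured disc has the form $u^d(v+o(1))$ with $v\neq0$, so its directions accumulate on the Hopf circle of $v$. By compactness, condition 1 of Theorem \ref{th:sector} means that $K$ contains no Hopf circle. So when $\U_K$ is pseudoconvex, the Borel--Ritt theorem holds on it if and only if the closed cone over $K$ contains no complex line through $0$.
\end{enumerate}
\end{es}

\begin{es}\label{ex:nonpsc}
Pseudoconvexity cannot be omitted in Theorem \ref{th:sector}. In Example \ref{ex:global}.2 take $n=2$ and
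\[
K=\{|\xi|=1,\ |\xi_2|=2|\xi_1|+\operatorname{Re}\xi_1\}.
\]
This set contains no Hopf circle. Suppose that $f\in H^0(\U_K;\OW_X)$ has the expansion $\sum m!\,z_1^m$. Then
\[
\frac1{2\pi i}\int_{|z_2|=2|z_1|+\operatorname{Re}z_1}f(z_1,z_2)\,\frac{dz_2}{z_2}
\]
is holomorphic for small $z_1\neq0$ and has the same divergent expansion. This is impossible.
\end{es}

It remains to discuss the other two complexes of \eqref{eq:triangle}. By Theorem \ref{th:germ}, for $k\ge1$ the map $\nu^k_\chi\OW_X\to\nu^k_\chi\OW_{X|Z}$ is surjective on $S$ and bijective outside $C_\chi(Z)$. Under H1--H3 its source vanishes \cite[\S8]{HP13}, so its target vanishes on all of $S$. For general families there is a topological obstruction.

\begin{prop}\label{prop:nearby}
The natural map $\nu^k_\chi\CC_X\to\nu^k_\chi\OW_X$ is injective for every $k$.
\end{prop}

\begin{proof}
Let $\xi\in S$, $q=p(\xi)$, $U\in\U_\xi$ and $\mathcal G=D'\CC_U$. Recall that $\CC_{\{q\}}\wtens\OO_X$ is the ring $\widehat\OO_q$ of formal power series, placed in degree zero \cite{KS96}. By \eqref{eq:sections}, the morphism $\mathcal G\to\mathcal G_{\{q\}}$ induces the second arrow in
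\[
H^k(U;\CC)\to H^k(U;\OW_X)\to H^k(\mathcal G_q)\otimes\widehat\OO_q .
\]
The composite is $c\mapsto c_q\otimes1$, where $c_q$ is the image of $c$ in
$H^k(\mathcal G_q)=\varinjlim_{B\ni q}H^k(U\cap B;\CC)$.
So a class killed by the first arrow vanishes on $U\cap B$ for a small ball $B$ around $q$. This set belongs to $\U_\xi$.
\end{proof}

\begin{es}\label{ex:H1}
In Example \ref{ex:models}.2 take the smooth hypersurfaces of $\CC^3$ defined by $g_1=z_3$ and $g_2=z_1z_2-z_3$. Consider the loops
\[
z=(\epsilon e^{i\theta},\,2\epsilon e^{-i\theta},\,\epsilon^2),\qquad t_1=t_2=\epsilon^2
\]
in $\Omega$. As $\epsilon\to0$ they tend to the point $\xi\in S$ given by $z=0$ and $g_1/t_1=g_2/t_2=1$. On small members of $\U_\xi$ both $g_1$ and $g_2$ have positive real part. Hence $\xi\notin C_\chi(Z)$, and $z_1z_2=g_1+g_2$ does not vanish there.

The loops show that $dz_1/z_1$ defines a non-zero element of $(\nu^1_\chi\CC_X)_\xi$. By Proposition \ref{prop:nearby}, the stalks of $\nu^1_\chi\OW_X$ and $\nu^1_\chi\OW_{X|Z}$ at $\xi$ are non-zero, although \eqref{BR} is exact at $\xi$.
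\end{es}

\begin{oss}
One could weaken the definition of a sector by asking only that $\overline{U'}\setminus Z\subset U$ in place of $U'\pin U$. The vanishing in degrees $\ge2$ and the implications $2\Rightarrow3\Rightarrow1$ of Theorem \ref{th:sector} then hold with the same proofs. We do not know whether $1\Rightarrow2$ does. This does not affect multi-specialization, since every $\U_K$ is a sector in the stronger sense.
\end{oss}

\end{document}
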